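\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Differential equations of chord diagrams]{The differential equations
of chord diagrams on many intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev, Andersen, Penner and Zograf enumerated chord diagrams on many
intervals by differential equations in infinitely many variables. They asked
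whether the generating function $C(x,y,t)$ by genus, chords and intervals is
determined by an operator of finite order in $x,y,t$ alone. We give such
operators explicitly, and obtain a quadratic recursion that extends the
Harer--Zagier recursion to any number of intervals. We then find all
algebraic differential equations satisfied by $C$. They follow from three
equations of order three. There is no equation of order one, there is
exactly one irreducible equation of order two, and there is no linear
equation of any order. The non-orientable generating function is recovered
from the orientable one by an explicit linear system of rank four, so that
it too is determined by an operator of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Take $b\ge1$ disjoint intervals of the real line, the {\em backbones}, and
join $k\ge0$ disjoint pairs of their interior points by arcs in the upper
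half plane, the {\em chords}. If the resulting fatgraph is connected, we
call it a {\em chord diagram}. It thickens to an oriented surface of genus
$g$ with $n$ boundary components, where $2-2g=b-k+n$. In the
{\em non-orientable} model each chord is in addition declared twisted or
untwisted, and $h$ is defined by $2-h=b-k+n$. Let $C_{g,b,k}$ and
$\tilde C_{h,b,k}$ count the diagrams in the two models, a bare backbone
being allowed, and put
\[
C(x,y,t)=\sum_{g,b,k}C_{g,b,k}\,x^{2g-2}y^k\frac{t^b}{b!},\qquad
\tilde C(x,y,t)=\sum_{h,b,k}\tilde C_{h,b,k}\,x^{h-2}y^k\frac{t^b}{b!}.
\]
These series count complexes of interacting RNA molecules, and the first
one also encodes the numbers of cells in moduli spaces of curves
\cite{ACPRS}.

The main theorems of Alexeev, Andersen, Penner and Zograf
\cite[Theorems 1 and 2]{AAPZ} are cut-and-join equations that determine $C$
and $\tilde C$ by way of an infinite sequence of auxiliary variables, which
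record a boundary spectrum. The equations do not close once these variables
are specialized. For one backbone, on the other hand, there are the closed
recursions of Harer--Zagier \cite{HZ} and Ledoux \cite{Led}. Accordingly,
\cite[Sections 1 and 7]{AAPZ} asks for a non-zero differential operator of
finite order in $(x,y,t)$ that determines $C$ together with an initial
condition. Later work refined the spectra \cite{AFPR} and gave a quantum
curve in one extra variable \cite{AFMPS}. To our knowledge the question has
remained open. We remove the auxiliary variables in both models, and in the
orientable model we describe every operator that vanishes on $C$.

By an {\em equation} we mean a polynomial relation, with rational
coefficients, between a series and finitely many of its partial derivatives.
Write $\theta=t\pa_t$ and $\delta=2y\pa_y+t\pa_t$. Most formulas are shorter
in the variables $N,z,s$ given by
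\begin{equation}\label{vars}
x=\frac1N,\quad y=\frac N{z^2},\quad t=\frac s{Nz},\qquad
\theta=s\pa_s,\quad \delta=-z\pa_z .
\end{equation}
In these variables $C$ becomes
\[
f(N,z,s)=\sum_{g,b,k}\frac{C_{g,b,k}}{b!}\,N^ns^bz^{-2k-b}
\in\QQ[N,s][[z^{-1}]].
\]
The field $\KK=\CC(N,z,s)$ is a quadratic extension of $\CC(x,y,t)$, and the
substitution preserves the order and the linearity of an equation. Put
\begin{gather*}
p=f_{zz},\qquad r=f_{zs},\qquad \beta=N+p,\qquad q=p^2+s^2f_{ss},\\
A=zp+sr-f_z,\qquad B=zr-f_s-sf_{ss},
\end{gather*}
and consider the differential polynomials
\begin{gather*}
\cD=\det\begin{pmatrix}2\beta&A&B\\ A&2q&p(2r-1)\\
B&p(2r-1)&2r(r-1)\end{pmatrix},\qquad
\begin{aligned}
\cE_1&=f_{zzz}^2-A^2+4\beta q,\\
\cE_2&=f_{zzz}f_{zzs}-AB+2\beta p(2r-1),\\
\cE_3&=f_{zzs}^2-B^2+4\beta r(r-1).
\end{aligned}
\end{gather*}
They are invariant under $(z,s)\mapsto(-z,-s)$, so they are operators in
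$x,y,t$ with rational coefficients.

\begin{thm}[Equations of finite order]\label{thm1}
The generating function $C$ satisfies $\cD=\cE_1=\cE_2=\cE_3=0$. Moreover:
\begin{enumerate}[(i)]
\item The equation $\cE_3=0$, that is,
\begin{multline}\label{third}
\big(\theta(\delta+\theta)C\big)^2=\big(xy\,\theta\delta(\delta+1)C\big)^2\\
+4x^{-2}\big(1+x^2y\,\delta(\delta+1)C\big)
\big(t+x^2y\,\delta\theta C\big)\,\delta\theta C,
\end{multline}
and the initial condition $C|_{y=0}=x^{-2}t$ determine $C$ uniquely in
$t\,\QQ[x^{\pm1},t][[y]]$.
\item The second order equation $\cD=0$ determines $C$ uniquely from its
Cauchy data at $t=0$, namely $C=0$ and $\pa_tC=$ the Harer--Zagier series.
\item We have
\begin{equation}\label{kp}
f_{zzzz}+6f_{zz}^2+4Nf_{zz}=(z\pa_z+3s\pa_s-2)(z\pa_z-s\pa_s)f .
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}[Harer--Zagier recursion on many backbones]\label{rec}
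Put $m=2k+b$ and $m_i=2k_i+b_i$. For $k\ge b\ge1$,
\begin{align*}
4(k+b)(k-b+1)\,C_{g,b,k}={}&4(m-1)(m-2)\,C_{g,b,k-1}\\
&+(m-1)(m-2)(m-3)(m-4)\,C_{g-1,b,k-2}\\
&+6\sum\binom b{b_1}\prod_{i=1,2}m_i(m_i+1)\,C_{g_i,b_i,k_i},
\end{align*}
where the sum is over $g_1+g_2=g$, $b_1+b_2=b$, $k_1+k_2=k-2$ with
$b_1,b_2\ge1$. The only non-zero numbers with $k<b$ are
$C_{0,b,b-1}=(3b-3)!/(2b-1)!$.
\end{cor}

For $b=1$ this is the recursion of \cite{HZ}. It yields all the numbers with
at most $k$ chords in $O(k^6)$ arithmetic operations, whereas the recursions
of \cite{AAPZ} run over integer partitions.

Theorem \ref{thm1} leaves open whether there is a simpler operator, and in
particular a linear one as in the case of one backbone. The next theorem
settles this. Put
\[
J=Bf_{zzz}^2-Af_{zzz}f_{zzs}+2s\beta f_{zzs}^2 .
\]

\begin{thm}[All equations satisfied by $C$]\label{thm2}\leavevmode
\begin{enumerate}[(i)]
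\item The series $\pa_N^jf$, $\pa_N^jf_z$, $\pa_N^jf_s$, $\pa_N^jf_{zz}$,
$\pa_N^jf_{zs}$, $j\ge0$, are algebraically independent over $\KK$.
\item A differential polynomial over $\KK$ with respect to
$\pa_N,\pa_z,\pa_s$ vanishes on $f$ if and only if its product with some
power of $\beta J$ lies in the differential ideal generated by
$\cE_1,\cE_2,\cE_3$.
\item The polynomial $\cD$ is irreducible and divides every equation of
order at most two satisfied by $C$. In particular, $C$ satisfies no non-zero
equation of order one.
\item No non-zero linear differential operator in $x,y,t$ with rational
coefficients maps $C$ to zero, or even to a rational function.
\item The series $C$ satisfies an ordinary equation of order at most five in
$y$, and another one in $t$, but no non-zero ordinary equation in $x$.
\end{enumerate}
\end{thm}

For the non-orientable model, let $\tilde f(N,z,s)=\tilde C(x,y,t/2)$ and
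\begin{equation}\label{coords}
u=\frac{A-f_{zzz}}{2\beta},\qquad a=\frac{B-f_{zzs}}{2\beta},\qquad
\xi=\frac ra,\qquad \eta=\frac{p-\xi u}a .
\end{equation}
These four series are built from the orientable function $f$ alone.

\begin{thm}[Non-orientable chord diagrams]\label{thm3}
Put $\kappa=u+\xi-z/2$. The system
\begin{equation}\label{lin}
\pa_z\begin{pmatrix}Y_0\\Y_1\\Y_2\\Y_3\end{pmatrix}=
\begin{pmatrix}0&\eta/8&\xi/8&0\\ -2a&\kappa&0&1/2\\
-2u&\eta-s/2&\kappa&0\\ 0&-p/2&(r-1)/2&2\kappa-u\end{pmatrix}
\begin{pmatrix}Y_0\\Y_1\\Y_2\\Y_3\end{pmatrix}
\end{equation}
has a unique solution in $\QQ[N,s][[z^{-1}]]^4$ with $Y_0=1+O(z^{-1})$, and
\[
\tilde f=\tfrac12f+\log Y_0 .
\]
Consequently, $\tilde C$ satisfies a non-zero equation of order at most
eight in the single derivation $\delta$. Together with finitely many of the
numbers $\tilde C_{h,b,k}$, this equation determines $\tilde C$.
\end{thm}

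Let us indicate the closest earlier work. Quadratic recursions for other
families of maps come from the KP hierarchy and Virasoro constraints
\cite{GJ,CC,KZ,Bon}, and from the BKP hierarchy in the non-orientable case
\cite{BCD}. Equation \eqref{kp} is the KP equation reduced in this manner,
cf.\ \cite{AvM}, although we derive it differently. The matrix model for $C$
is that of \cite{ACPRS}. Its potential has a pole, and such models are known
to give isomonodromic tau functions \cite{BEH}; see \cite{DXZ} for Gaussian
weights with a pole. The method of Section \ref{secmi} is the standard one
of ladder relations, as in \cite{ChI,LC}.

The proof of Theorem \ref{thm2} linearizes along a particular solution, an
idea used for irreducibility of Painlev\'e equations in \cite{CW}. The
dependence of those equations on parameters is studied in \cite{CD,BSCD}. We
also use a relation between the tau function and the classical action of the
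kind found in \cite{IP}. Theorem \ref{thm3} rests on the same finite rank
phenomenon as Widom's comparison of the orthogonal and unitary kernels
\cite{Wid}.

The paper is organized as follows. Section \ref{secmi} derives a Hamiltonian
system from the matrix integral, and Section \ref{seceq} deduces Theorem
\ref{thm1} and Corollary \ref{rec}. Section \ref{secind} proves part (i) of
Theorem \ref{thm2}, and Section \ref{secall} proves the other parts. Section
\ref{secnon} treats the non-orientable model.

\section{Matrix integral and orthogonal polynomials}\label{secmi}

A prime always denotes $\pa_z$. Let $N$ be a positive integer. Wick's
formula gives
\[
e^f=\int\exp\big(s\tr(z-X)^{-1}\big)\,d\nu(X),
\]
where $\nu$ is the probability measure proportional to $e^{-\tr X^2/2}dX$ on
Hermitian $N\times N$ matrices \cite{ACPRS}. Put
\[
\mu=\lambda-z,\qquad V=\frac{\lambda^2}2+\frac s\mu,\qquad
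\langle\varphi\rangle=\int_{\mathbb R}\varphi\,e^{-V}d\lambda .
\]
All integrands are expanded in powers of $z^{-1}$ and integrated term by
term. The coefficients are polynomials times a Gaussian, so integration by
parts is allowed.

Modulo $z^{-1}$ the weight is Gaussian, so its Hankel determinants are
invertible. Hence there are monic orthogonal polynomials $P_j(\lambda)$,
with invertible norms $\gamma_j=\langle P_j^2\rangle$, such that
\[
\lambda P_j=P_{j+1}+\alpha_jP_j+\beta_jP_{j-1},\qquad
\beta_j=\gamma_j/\gamma_{j-1},\qquad
e^f=\mathrm{const}\cdot\gamma_0\cdots\gamma_{N-1}.
\]
Define $p_0=r_0=0$ and
\[
u_j=\frac{s\langle P_j^2/\mu^2\rangle}{\gamma_j},\quad
a_j=\frac{\langle P_j^2/\mu\rangle}{\gamma_j},\quad
p_j=\frac{s\langle P_jP_{j-1}/\mu^2\rangle}{\gamma_{j-1}},\quad
r_j=\frac{\langle P_jP_{j-1}/\mu\rangle}{\gamma_{j-1}} .
\]
Differentiating the norms gives $u_j=-\pa_z\log\gamma_j$ and
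$a_j=-\pa_s\log\gamma_j$. Integrating $\langle P_j^2\pa_\lambda V\rangle$
and $\langle P_jP_{j-1}\pa_\lambda V\rangle$ by parts gives $\alpha_j=u_j$
and $\beta_j=j+p_j$. The coefficient of $\lambda^{N-1}$ in $P_N$ is thus
$-\sum_{j<N}u_j=f_z$. Differentiating $\langle P_NP_{N-1}\rangle=0$ in $z$
and in $s$ now shows that
\[
p_N=f_{zz}=p,\qquad r_N=f_{zs}=r,\qquad \beta_N=\beta .
\]
We write $u,a$ for $u_N,a_N$ and $\bar u,\bar a$ for $u_{N-1},a_{N-1}$. We
shall see that this agrees with \eqref{coords}.

Pair the recurrence $\mu P_j=P_{j+1}+(u_j-z)P_j+\beta_jP_{j-1}$ with
$P_j/\mu$ and with $sP_j/\mu^2$. This gives
\[
r_{j+1}+r_j=1+(z-u_j)a_j,\qquad p_{j+1}+p_j=sa_j+(z-u_j)u_j .
\]
Since $u_j'=p_j-p_{j+1}$ and $a_j'=r_j-r_{j+1}$, we obtain
\begin{equation}\label{flow}
\begin{aligned}
u'&=2p-sa-(z-u)u, &\qquad a'=u_s&=2r-1-(z-u)a,\\
\bar u'&=-2p+s\bar a+(z-\bar u)\bar u, &
\bar a'=\bar u_s&=-2r+1+(z-\bar u)\bar a,\\
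p'&=\beta(\bar u-u), & r'=p_s&=\beta(\bar a-a).
\end{aligned}
\end{equation}
The last line comes from $\beta=\gamma_N/\gamma_{N-1}$.

The value of $P_N$ at $\lambda=z$ is an invertible Laurent series in
$z^{-1}$. So there are unique series $\xi,\eta$ such that
\begin{equation}\label{div}
\beta P_{N-1}=\xi P_N+\mu Q_1=(\xi+\eta\mu/s)P_N+\mu^2Q_2,
\end{equation}
where $Q_1=-\xi\lambda^{N-1}+\cdots$ and $Q_2=-(\eta/s)\lambda^{N-1}+\cdots$
are polynomials in $\lambda$. Pair the first expression with $P_N/\mu$ and
$P_{N-1}/\mu$, and the second with $sP_N/\mu^2$ and $sP_{N-1}/\mu^2$. We get
\begin{equation}\label{par}
r=\xi a,\quad \beta\bar a=\xi(r-1),\quad
p=\xi u+\eta a,\quad \beta\bar u=\xi p+\eta(r-1).
\end{equation}

Now $u=f_z(N)-f_z(N+1)$ and $a=f_s(N)-f_s(N+1)$, while
$f=Nsz^{-1}+N^2sz^{-3}+O(z^{-4})$. Together with \eqref{par} this shows that
$u,a,\bar u,\bar a,\xi,\eta$ lie in $\QQ[N,s][[z^{-1}]]$, and that
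\begin{equation}\label{asy}
u=O(z^{-2}),\quad a=-z^{-1}+O(z^{-3}),\quad
\xi=Nz^{-1}+O(z^{-3}),\quad \eta=O(z^{-2}).
\end{equation}
Hence \eqref{flow} and \eqref{par} hold with $N$ an indeterminate, which it
will be until Section \ref{secnon}.

\begin{prop}\label{gram}
We have
\begin{gather}
\beta(u+\bar u)=A,\qquad \beta(a+\bar a)=B,\qquad \beta u\bar u=q,
\label{g1}\\
\beta(u\bar a+a\bar u)=p(2r-1),\qquad \beta a\bar a=r(r-1),\label{g2}\\
sr_s=\beta(u\bar a-a\bar u).\label{g3}
\end{gather}
\end{prop}

\begin{proof}
The identities \eqref{g2} follow from \eqref{par}. Both sides of each
identity in \eqref{g1} are $O(z^{-1})$, so it is enough to compare their
$z$-derivatives. Put $W=\beta(u\bar a-a\bar u)$. From \eqref{flow},
\begin{align*}
\big(\beta(u+\bar u)\big)'&=zp'+sr', &
\pa_s\big(\beta(u+\bar u)\big)&=zr'+W,\\
\big(\beta(a+\bar a)\big)'&=zr'-W, &
\big(\beta u\bar u-p^2\big)'&=sW .
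\end{align*}
Since $A'=zp'+sr'$, the first formula gives $\beta(u+\bar u)=A$. Since
$A_s=zr'+sr_s$, the second then gives $sr_s=W$. Finally $B'=zr'-sr_s$ and
$(q-p^2)'=s^2r_s$, so the last two formulas give the rest of \eqref{g1}.
\end{proof}

The last line of \eqref{flow}, together with \eqref{g1} and \eqref{par}, now
gives \eqref{coords}.

\begin{prop}\label{ham}
Let $H=(z-u-\xi)(\xi u+\eta a)+(s-\eta)\xi a+\eta-Nu$. Then $f_z=H$ and
\begin{equation}\label{sys}
\begin{aligned}
u'&=-H_\xi=(u+2\xi-z)u+(2\eta-s)a, &\ 
\xi'&=H_u=(z-2u-\xi)\xi-\eta a-N,\\
a'&=-H_\eta=(u+2\xi-z)a-1, &
\eta'&=H_a=(z-u-2\xi)\eta+s\xi .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{g1} we have $f_z=zp+sr-\beta u-\beta\bar u$, which is $H$ by
\eqref{par}. The equations for $u$ and $a$ are those of \eqref{flow}. For the
other two, substitute \eqref{flow} and \eqref{par} into
$a\xi'=r'-\xi a'$ and $a\eta'=p'-\xi'u-\xi u'-\eta a'$, and divide by $a$.
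\end{proof}

\section{The equations and the recursion}\label{seceq}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\pmb v=(1,u,a)^T$ and $\bar{\pmb v}=(1,\bar u,\bar a)^T$. By Proposition
\ref{gram}, the matrix defining $\cD$ is
$\beta(\pmb v\bar{\pmb v}^T+\bar{\pmb v}\pmb v^T)$. Its rank is at most two,
so $\cD=0$. Next, $A\mp f_{zzz}$ equal $2\beta u$ and $2\beta\bar u$, and
$B\mp f_{zzs}$ equal $2\beta a$ and $2\beta\bar a$. Hence $\cE_1,\cE_2,\cE_3$
vanish by the last identity of \eqref{g1} and by \eqref{g2}.

(i) Equation \eqref{third} is $s^2\cE_3=0$, because $z^{-2}=xy$, $s/z=t/x$
and
\[
p=xy\,\delta(\delta+1)C,\qquad zs\,r=-\delta\theta C,\qquad
sB=-\theta(\delta+\theta)C .
\]
Suppose two solutions with the given initial condition first differ by
$y^k\sum_{b\ge1}c_b(x)t^b$, where $k\ge1$. Subtracting the coefficients of
$y^k$ in \eqref{third} gives
\[
0=4x^{-2}t\sum_b\big(b(2k+2b)-b(2k+b)\big)c_bt^b=4x^{-2}t\sum_bb^2c_bt^b .
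\]
So all the $c_b$ vanish.

(ii) Write a solution as $\sum_{b\ge1}f_b(N,z)s^b$ with $f_1$ given. Divide
the second row and the second column of the determinant by $s$. The entries
remain power series in $s$. For $b\ge2$ and modulo $s^{b-1}$, they involve
only $f_1,\dots,f_{b-1}$, except that the central entry contains
$2b(b-1)f_bs^{b-2}$. At $s=0$ the cofactor of this entry depends only on
$f_1$, and by $\cE_3=0$ it equals $-(f_1'')^2\ne0$. Thus $f_b$ is determined
by its predecessors.

(iii) By \eqref{flow} and \eqref{g1},
\begin{align*}
p''&=\beta(\bar u-u)^2+\beta\big(s(a+\bar a)+z(u+\bar u)-u^2-\bar u^2-4p\big)\\
&=-2q+sB+zA-4\beta p .
\end{align*}
Written out in terms of $f$, this is \eqref{kp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rec}]
The operator on the right of \eqref{kp} multiplies $s^bz^{-2k-b}$ by
$4(k+b)(k-b+1)$. Comparing coefficients of $N^ns^bz^{-2k-b}$ gives the
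recursion. A connected diagram has $k\ge b-1$. In the case of equality it is
a labeled tree with a linear order on the edges at each vertex. For $b\ge2$
there are $(b-2)!/\prod(d_i-1)!$ labeled trees with degrees $d_i$, so
\[
C_{0,b,b-1}=(b-2)!\sum_{d_1+\dots+d_b=2b-2}d_1\cdots d_b
=(b-2)!\binom{3b-3}{b-2}. \qedhere
\]
\end{proof}

\begin{rem}
The first steps of the recursion give $C_{0,2,2}=8$, $C_{0,2,3}=48$,
$C_{1,2,3}=21$ and $C_{0,3,3}=116$. Partial chord diagrams are covered as
well. Unpaired points, marked by a variable $w$, may be inserted freely in
the $2k+b$ backbone segments, and this replaces $z$ by $(1-w)z$ and $s$ by
the same $s$.
\end{rem}

\section{Algebraic independence}\label{secind}

We work in the field $\EE=\CC(N,s)((z^{-1}))\supset\KK$, on which
$\pa_N,\pa_z,\pa_s$ act. Put $\pmb w=(u,a,\xi,\eta)$ and
\[
L_{-1}=\KK,\qquad L_j=\KK(\pmb w,\pa_N\pmb w,\dots,\pa_N^j\pmb w),\qquad
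L=\bigcup_jL_j .
\]
By \eqref{sys}, each $L_j$ is stable under $\pa_z$.

\begin{prop}\label{field}
The field $L_0$ is algebraic over $\KK(f_z,f_s,p,r)$. It is the field
generated over $\KK$ by all derivatives of $f$ of positive order in $z,s$.
\end{prop}

\begin{proof}
By \eqref{coords}, $L_0$ is contained in the field generated by these
derivatives. By \eqref{par} and \eqref{g1}, it contains
$p,r,\bar u,\bar a,f_z,f_{ss},f_s$. Proposition \ref{gram} gives
\begin{multline*}
\beta(T^2+uT+sa)(T^2+\bar uT+s\bar a)\\
=\beta T^4+AT^3+(p^2+szr-sf_s)T^2+sp(2r-1)T+s^2r(r-1).
\end{multline*}
So $u$ and $a$, and hence $\xi$ and $\eta$, are algebraic over
$\KK(f_z,f_s,p,r)$. The $s$-derivatives of $f_z,f_s,p,r$ are
$r,f_{ss},r',f_{ss}'$, which lie in $L_0$. Therefore $L_0$ is stable under
$\pa_s$, and it contains all the derivatives in question.
\end{proof}

A {\em module} will mean a finite-dimensional $\EE$-vector space with an
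additive operator $\pa_z$ obeying the Leibniz rule. If
$\pa_z\pmb e=M\pmb e$ in a basis $\pmb e$, then a change of basis alters
$\tr M$ by a logarithmic derivative. Thus the class of $\tr M$ modulo
$\mathbb Zz^{-1}+O(z^{-2})$ is an invariant, which we call the {\em trace}
of the module. It is additive in exact sequences.

Let $\cM$ be the module whose matrix $M$ is the Jacobian of the right hand
sides of \eqref{sys} with respect to $\pmb w$, evaluated on our series.

\begin{prop}\label{split}
We have $\cM=\cM_-\oplus\cM_+$, where $\cM_\pm$ is irreducible of dimension
two and has trace $\pm(2z-4N/z)$.
\end{prop}

\begin{proof}
By \eqref{sys} and \eqref{asy}, the off-diagonal $2\times2$ blocks
$M_{12},M_{21}$ of $M$ are $O(z^{-1})$. Up to $O(z^{-2})$, the diagonal
blocks are
\[
M_-=\begin{pmatrix}-z+2N/z&-s\\-1/z&-z+2N/z\end{pmatrix},\qquad
M_+=\begin{pmatrix}z-2N/z&1/z\\s&z-2N/z\end{pmatrix}.
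\]
Split the basis as $(\pmb e_-,\pmb e_+)$. The entries of
$\pmb e_-+T\pmb e_+$ span a submodule, with matrix $M_-+TM_{21}$, provided
that
\[
T'+M_{12}+TM_+=(M_-+TM_{21})T .
\]
The dominant term in $T$ is $2zT$, so iteration gives a solution
$T=O(z^{-2})$. The same holds with the two blocks interchanged. This splits
$\cM$ and changes $M_\pm$ only by $O(z^{-3})$.

For either summand, order the basis $e_1,e_2$ so that the matrix has
$m_{12}=\pm z^{-1}+O(z^{-2})$ and $m_{21}=\pm s+O(z^{-2})$. Since
$m_{21}\neq0$, a submodule of dimension one is spanned by some
$e_1+\omega e_2$, where
\[
\omega'+m_{12}+(m_{22}-m_{11})\omega-m_{21}\omega^2=0,\qquad
m_{22}-m_{11}=O(z^{-2}).
\]
If $\omega$ has degree at least $0$ in $z$, the last term has larger degree
than all the others. Otherwise $m_{12}$ does. So no such $\omega\in\EE$
exists.
\end{proof}

Let $\Omega=\EE\otimes_L\Omega_{L/\KK}$, where $\Omega_{L/\KK}$ is the space
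of K\"ahler differentials. The derivations $\pa_z$ and $\pa_N$ preserve
$\KK$ and $L$. They therefore act on $\Omega$, commuting with each other, by
$\pa(c\,d\varphi)=(\pa c)\,d\varphi+c\,d(\pa\varphi)$. Let $\Omega_j$ be the
span of $dL_j$. It is a module, and its dimension is the transcendence
degree of $L_j$ over $\KK$.

\begin{prop}\label{indep}
For all $j\geq 0$ we have $\Omega_j/\Omega_{j-1}\cong\cM$. Hence the entries
of $\pa_N^j\pmb w$, $j\ge0$, are algebraically independent over $\KK$.
\end{prop}

\begin{proof}
The quotient $\Gamma_j=\Omega_j/\Omega_{j-1}$ is spanned by the entries of
$d\,\pa_N^j\pmb w$. Applying $d\,\pa_N^j$ to \eqref{sys} shows that
$\Gamma_j$ is a quotient of $\cM$. So it is isomorphic to one of $0$,
$\cM_-$, $\cM_+$, $\cM$.

To exclude $\cM_\pm$ we use the fact that $C$ is even in $x$. It says that
$f$ is fixed by the automorphism $\sigma\colon(N,z,s)\mapsto(-N,iz,-is)$ of
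$\EE$. Thus $\sigma$ multiplies each derivative of $f$ by a constant, and it
preserves every $L_j$ by Proposition \ref{field}. It acts semilinearly and
bijectively on $\Gamma_j$, with $\pa_z\sigma=i\sigma\pa_z$. If $\pmb e$ is a
basis with matrix $M$, then $\sigma\pmb e$ is a basis with matrix
$i\sigma(M)$. Since $i\sigma(z)=-z$, the trace of $\Gamma_j$ has no term in
$z$. So $\Gamma_j$ is $0$ or $\cM$.

Suppose $\Gamma_0=0$. Then $f_z/s$ is algebraic over $\KK$. In a polynomial
relation for it, cancel the largest power of $s$ and set $s=0$, then cancel
the largest power of $N-1$ and set $N=1$. It follows that
$\sum_k(2k+1)!!\,z^{-2k-2}$ is algebraic over $\CC(z)$. This is false,
because the series diverges. Thus $\Omega_0\cong\cM$.

Suppose $\Gamma_j=0$ for some $j\ge1$. Then $\Omega_{j-1}$ is stable under
$\pa_N$. Let $\Omega^+$ be its largest submodule all of whose composition
factors are isomorphic to $\cM_+$, and let $m$ be the number of these
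factors. We have $m\ge1$, since $\cM_+\subset\Omega_0$. The map
$\Omega^+\to\Omega_{j-1}/\Omega^+$ induced by $\pa_N$ is $\EE$-linear and
commutes with $\pa_z$. So all composition factors of its image are
isomorphic to $\cM_+$, and the image is zero by maximality. Hence $\Omega^+$
is stable under $\pa_N$.

Let $U_z$ and $U_N$ be the matrices of $\pa_z$ and $\pa_N$ in a basis of
$\Omega^+$. As the two operators commute, $\pa_N\tr U_z=\pa_z\tr U_N$. The
coefficient of $z^{-1}$ is $-4m$ on the left, by Proposition \ref{split},
and $0$ on the right. This is a contradiction.
\end{proof}

\begin{prop}\label{tau}
The series $\pa_N^jf$, $j\ge0$, are algebraically independent over $L$.
\end{prop}

\begin{proof}
We use the Ostrowski--Kolchin theorem \cite{Kol}. It concerns an extension
$L\subset\EE$ of ordinary differential fields of characteristic zero with
the same constants. If finitely many elements of $\EE$ have their
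derivatives in $L$ and are algebraically dependent over $L$, then a
non-trivial linear combination of them with constant coefficients lies in
$L$. Here the derivation is $\pa_z$ and the field of constants is
$\CC(N,s)$. So if the proposition fails, there is a non-zero
$\cP\in\CC(N,s)[\pa_N]$ with $\cP f\in L$. Writing $\equiv$ for congruence
modulo $\pa_zL$, we then have $\cP H\equiv0$.

Introduce the one-form $\vartheta=\xi\,du+\eta\,da$ and the Lagrangian
$\ell=\xi u'+\eta a'+H$. Hamilton's equations \eqref{sys} give
\begin{equation}\label{action}
\pa_z\vartheta=d\ell,\qquad
\pa_N\ell=(\xi\,\pa_Nu+\eta\,\pa_Na)'-u\equiv-u .
\end{equation}
The polynomial $H$ is homogeneous of weight $3$ when $z,s,N,u,a,\xi,\eta$
have weights $1,3,2,1,-1,1,3$. Euler's identity and \eqref{sys} yield
\[
3H=zp+3sr-2Nu+u\xi'-\xi u'-a\eta'-3\eta a' .
\]
Now $zp=zH'\equiv-H$ and $sr=(sf_s)'\equiv0$, while $u\xi'\equiv-\xi u'$ and
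$a\eta'\equiv-\eta a'$. Hence $4H\equiv-2Nu-2(\ell-H)$, that is,
\[
H\equiv-Nu-\ell\equiv(N\pa_N-1)\ell .
\]
The operator $\cQ=\cP\circ(N\pa_N-1)$ is non-zero, and
$\cQ\ell=\varphi'$ for some $\varphi\in L$. By \eqref{action},
$\pa_z(\cQ\vartheta-d\varphi)=0$.

A non-zero element of $\Omega$ killed by $\pa_z$ would span a submodule of
dimension one in some $\Omega_j$. This is impossible by Propositions
\ref{split} and \ref{indep}. So $\cQ\vartheta=d\varphi$ in $\Omega_{L/\KK}$.
Taking the exterior derivative, we get
\[
\cQ\,(d\xi\wedge du+d\eta\wedge da)=0 .
\]
But the entries of the $d\,\pa_N^j\pmb w$ form a basis of $\Omega_{L/\KK}$.
If $m$ is the order of $\cQ$, then the coefficient of
$d\,\pa_N^m\xi\wedge du$ on the left is the leading coefficient of $\cQ$,
which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
By Proposition \ref{field}, $L_j$ is algebraic over the field generated by
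the $4(j+1)$ series $\pa_N^if_z,\pa_N^if_s,\pa_N^ip,\pa_N^ir$ with $i\le j$.
By Proposition \ref{indep}, $L_j$ has transcendence degree $4(j+1)$ over
$\KK$. So these series are independent, and Proposition \ref{tau} completes
the proof.
\end{proof}

\section{The ideal of equations}\label{secall}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
The Jacobian determinant of $(\cE_1,\cE_2,\cE_3)$ with respect to
$(f_{zzz},f_{zzs},f_{ss})$ is $4sJ$. On our series we have
$J=8N^3sz^{-6}+\cdots\ne0$ and $\beta\neq0$. Let $\cR$ be the ring of
differential polynomials over $\KK$, with $\beta J$ inverted, modulo the
differential ideal of the $\cE_i$. We must show that evaluation
$\cR\to\EE$ is injective. Treating the derivatives as indeterminates, put
\[
\cR_0=\KK[f_z,f_s,p,r,f_{ss},f_{zzz},f_{zzs},(\beta J)^{-1}]/
(\cE_1,\cE_2,\cE_3).
\]

First, $\cR_0$ is a domain of transcendence degree four. Indeed, it is
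\'etale over $\KK[f_z,f_s,p,r]$, so it is reduced and all its components
have dimension four. Define $u,\bar u,a,\bar a$ by $A\mp f_{zzz}$ and
$B\mp f_{zzs}$ as in Section \ref{seceq}, and use $\cE_1$ to eliminate
$f_{ss}$. This identifies $\operatorname{Spec}\cR_0$ with an open subset of
the variety \eqref{g2} in the coordinates $p,r,u,\bar u,a,\bar a$. The part
where $a\ne0$ is irreducible, since there \eqref{g2} can be solved for
$\bar a$ and $\bar u$. The part where $a=0$ has dimension at most three, so
it contains no component.

Next let $\pa$ be one of the three derivations. Since $J$ is invertible, the
relations $\pa\cE_i=0$ express $\pa f_{zzz},\pa f_{zzs},\pa f_{ss}$ through
$\pa f_z,\pa f_s,\pa p,\pa r$, with coefficients in $\cR_0$. Taking
$\pa=\pa_z$, and then $\pa=\pa_s$, we see that the image of $\cR_0$ in $\cR$
is stable under both. Taking $\pa=\pa_N$, we see that $\cR$ is generated
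over this image by $f$ and the $\pa_N^j$ of $f,f_z,f_s,p,r$ with $j\ge1$.
Thus $\cR$ is a quotient of the polynomial ring over $\cR_0$ in these
generators. By part (i), that polynomial ring injects into $\EE$. Hence so
does $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii) and (v)]
There are ten derivatives of $f$ of order at most two in $N,z,s$. By part
(i), the nine other than $f_{ss}$ are algebraically independent. So the
relations among the ten form a prime ideal of height one, which contains
$\cD$. It remains to check that $\cD$ is irreducible. We may use $p,r,A,B,q$
as polynomial coordinates in place of $p,r,f_z,f_s,f_{ss}$. Then
\[
\tfrac12\cD=q\big(4\beta r(r-1)-B^2\big)
+p(2r-1)AB-r(r-1)A^2-\beta p^2(2r-1)^2 .
\]
This is linear in $q$. The coefficient of $q$ is irreducible, since
$\beta r(r-1)$ is not a square. It does not divide the remaining part, which
has degree one in $B$. This proves (iii).

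The field $L_0(f)$ has transcendence degree five and is stable under $\pa_y$
and $\pa_t$, which gives the ordinary equations in (v). By \eqref{vars},
$x\pa_x+N\pa_N$ is a combination of $\pa_z$ and $\pa_s$. Hence
$(x\pa_x)^jC-(-N)^j\pa_N^jf$ lies in $L(f,\dots,\pa_N^{j-1}f)$. By
Proposition \ref{tau}, the series $(x\pa_x)^jC$ are algebraically
independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iv)]
Suppose that $\sum_{j\le m}\cP_j\pa_N^jf\in\KK$, where
$\cP_j\in\KK[\pa_z,\pa_s]$ and $\cP_m\ne0$. We first claim that
$\varphi=\cP_mf$ lies in $\KK$. This is clear if $m=0$, so let $m\ge1$. By
Proposition \ref{field}, $\varphi$ is a rational function of
$f,u,a,\xi,\eta$. By assumption, $\pa_N^m\varphi$ lies in
$L_{m-1}(f,\dots,\pa_N^{m-1}f)$. On the other hand, $\pa_N^m\varphi$ is an
affine function of $\pa_N^mf$ and $\pa_N^m\pmb w$ over that field, and the
coefficients are the five partial derivatives of the rational function. By
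Propositions \ref{indep} and \ref{tau} they all vanish, which proves the
claim.

Since $f$ is transcendental over $L_0$, the operator $\cP_m$ has no term of
order zero. Let $e\ge1$ be its order. Replacing $N$ by $N-1$, we obtain an
operator $\cP\in\KK[\pa_z,\pa_s]$ of order $e$, with no term of order zero,
such that $\cP\bar f\in\KK$, where $\bar f=f(N-1,z,s)$. By \eqref{flow},
\begin{equation}\label{back}
\bar f_z=f_z+\bar u=\frac{\beta_z}\beta+f_z+u,\qquad
\bar f_s=f_s+\bar a=\frac{\beta_s}\beta+f_s+a .
\end{equation}
We shall compare poles along $\beta=0$.

The field $L_0=\KK(u,a,p,r)$ is a rational function field in four variables.
Let $\cO$ be the localization of $\KK[u,a,p,r]$ at the prime $\beta=N+p$. By
\eqref{g2},
\begin{equation}\label{bars}
\beta\bar a=\frac{r(r-1)}a,\qquad
\beta\bar u=\frac{p(2r-1)}a-\frac{ur(r-1)}{a^2}
\end{equation}
lie in $\cO$, and then so do $f_z$ and $f_s$ by \eqref{g1}. By \eqref{flow},
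$\pa_z$ preserves $\cO$. By \eqref{flow} and \eqref{g3}, the derivatives
$u_s,p_s,r_s$ lie in $\cO$, and so does
$\pa_s(\beta\bar u)=zr'+sr_s-\pa_s(\beta u)$. The partial derivative of the
expression \eqref{bars} for $\beta\bar u$ with respect to $a$ is a unit of
$\cO$. Hence $a_s\in\cO$, and $\pa_s$ preserves $\cO$ too.

It now follows from \eqref{back} that, for $i+j=l\ge1$,
\[
\pa_z^i\pa_s^j\bar f\in(-1)^{l-1}(l-1)!\,
\frac{\beta_z^i\beta_s^j}{\beta^l}+\beta^{1-l}\cO .
\]
Since $\cP\bar f\in\KK\subset\cO$, the principal symbol of $\cP$ vanishes at
$(\beta_z,\beta_s)$ in the residue field $\cO/\beta\cO=\KK(u,a,r)$. There
$\beta_z=\beta\bar u$ and $\beta_s=\beta\bar a\neq0$, and their ratio is
\[
-\frac{N(2r-1)}{r(r-1)}-\frac ua .
\]
This is transcendental over $\KK$. So the principal symbol is zero, a
contradiction.
\end{proof}

\section{Non-orientable chord diagrams}\label{secnon}

Let $N$ be a positive even integer. By Wick's formula, $e^{\tilde f}$ is the
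expectation of $\exp\big(\frac s2\tr(z-X)^{-1}\big)$ over real symmetric
$N\times N$ matrices with density proportional to $e^{-\tr X^2/4}$,
cf.\ \cite{AAPZ,AFMPS}. We consider functions $\phi=\varphi\,e^{-V/2}$,
where $\varphi$ is a series in $z^{-1}$ with coefficients polynomial in
$\lambda$. They carry two bilinear forms,
\[
(\phi,\psi)=\int\phi\psi\,d\lambda,\qquad
\epsilon(\phi,\psi)=\iint\operatorname{sgn}(\lambda_1-\lambda_2)\,
\phi(\lambda_1)\psi(\lambda_2)\,d\lambda_1d\lambda_2 .
\]
Let $I$ be the functional on the even exterior algebra that sends a product
of functions to the Pfaffian of their matrix under $\epsilon$. Put
$\psi_j=P_je^{-V/2}$ and $\Psi=\psi_0\wedge\dots\wedge\psi_{N-1}$. De
Bruijn's formula \cite{dB} for the eigenvalue integral says that
$e^{\tilde f}=c\,I(\Psi)$, with $c$ a non-zero constant.

Integration by parts gives $\epsilon(\pa_\lambda\phi,\psi)=-2(\phi,\psi)$.
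Let $\iota_\phi$ denote contraction with $(\phi,\cdot)$, and let
$\nabla=\pa_z+\pa_\lambda$ act on exterior products as a derivation.
Expanding the Pfaffian along its first row gives the first of the rules
\begin{equation}\label{rules}
I(\pa_\lambda\phi\wedge\Xi)=-2I(\iota_\phi\Xi),\qquad
\pa_zI(\Xi)=I(\nabla\Xi).
\end{equation}
The second holds because
$\epsilon(\pa_\lambda\phi,\psi)+\epsilon(\phi,\pa_\lambda\psi)=0$.

Write $[\chi_1,\dots,\chi_{2m}]=I(\chi_1\wedge\dots\wedge\chi_{2m}\wedge\Psi)$.
This depends on the $\chi_i$ only modulo the span of
$\psi_0,\dots,\psi_{N-1}$, and $\sim$ will denote congruence modulo this
span. Put
\begin{gather*}
\phi_0=\psi_N,\qquad \phi_1=\psi_N/\mu,\qquad \phi_2=s\psi_N/\mu^2,\qquad
\chi=\psi_{N-1}/\gamma_{N-1},\\
Z_0=I(\Psi),\qquad Z_1=\frac{[\phi_0,\phi_1]}{\gamma_N},\qquad
Z_2=\frac{[\phi_0,\phi_2]}{\gamma_N},\qquad
Z_3=\frac{[\phi_1,\phi_2]}{\gamma_N}.
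\end{gather*}

\begin{prop}\label{spin}
The vector $Y=c\,e^{-f/2}(Z_0,Z_1,Z_2,Z_3)^T$ satisfies \eqref{lin}.
\end{prop}

\begin{proof}
We have $\nabla\mu=0$ and $\nabla V=\lambda$. The polynomial $\nabla P_N$
has degree less than $N$, and differentiating $\langle P_N\mu^j\rangle=0$
for $j<N$ shows that $\nabla P_N=\beta P_{N-1}$. Thus
$\nabla\psi_N=-\frac12\lambda\psi_N+\beta\psi_{N-1}$. By \eqref{div},
\[
\beta\psi_{N-1}/\mu\sim\xi\phi_1,\qquad
s\beta\psi_{N-1}/\mu^2\sim\eta\phi_1+\xi\phi_2 .
\]
These formulas give
\begin{equation}\label{red}
\begin{aligned}
\nabla\phi_0&\sim\pa_\lambda\phi_0-\tfrac12\phi_2, &\qquad
\nabla\phi_1&\sim-\tfrac12\phi_0+(\xi-\tfrac z2)\phi_1,\\
\gamma_N\pa_\lambda\chi&\sim\tfrac12(-\beta\phi_0+\eta\phi_1+\xi\phi_2), &
\nabla\phi_2&\sim(\eta-\tfrac s2)\phi_1+(\xi-\tfrac z2)\phi_2 .
\end{aligned}
\end{equation}
Since $\Psi$ is also the exterior product of the $\mu^je^{-V/2}$, $j<N$, the
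operator $\nabla$ acts on it as multiplication by $-\lambda/2$ in each
factor. The three-term recurrence and $\sum_{j<N}\alpha_j=-f_z$ then give
\begin{equation}\label{sea}
\nabla\Psi=\tfrac12f_z\Psi-\tfrac12\,\phi_0\wedge\iota_\chi\Psi .
\end{equation}

We compute three quantities with the first rule in \eqref{rules}. As
$(\chi,\phi_0)=0$,
\[
I(\phi_0\wedge\iota_\chi\Psi)=-I\big(\iota_\chi(\phi_0\wedge\Psi)\big)
=\tfrac12[\pa_\lambda\chi,\phi_0]=-\tfrac14(\eta Z_1+\xi Z_2).
\]
As $\iota_{\phi_0}\Psi=0$, $(\phi_0,\phi_1)=\gamma_Na$ and
$(\phi_0,\phi_2)=\gamma_Nu$,
\[
[\pa_\lambda\phi_0,\phi_1]=-2\gamma_NaZ_0,\qquad
[\pa_\lambda\phi_0,\phi_2]=-2\gamma_NuZ_0 .
\]
Finally, $[\pa_\lambda\chi,\phi_1,\phi_2,\phi_0]=0$ by \eqref{red}, so $I$
vanishes on $\iota_\chi(\phi_1\wedge\phi_2\wedge\phi_0\wedge\Psi)$. Expanding
the contraction, with $(\chi,\phi_1)=r$ and $(\chi,\phi_2)=p$, we get
\[
I(\phi_1\wedge\phi_2\wedge\phi_0\wedge\iota_\chi\Psi)=\gamma_N(pZ_1-rZ_2).
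\]

Now differentiate the $Z_j$ using the second rule in \eqref{rules}, together
with \eqref{red}, \eqref{sea} and $\gamma_N'=-u\gamma_N$. The last term of
\eqref{sea} does not contribute to $Z_1'$ or $Z_2'$, since
$\phi_0\wedge\phi_0=0$. The result is
\begin{align*}
Z_0'-\tfrac12f_zZ_0&=\tfrac18(\eta Z_1+\xi Z_2),\\
Z_1'-\tfrac12f_zZ_1&=\kappa Z_1-2aZ_0+\tfrac12Z_3,\\
Z_2'-\tfrac12f_zZ_2&=\kappa Z_2-2uZ_0+(\eta-\tfrac s2)Z_1,\\
Z_3'-\tfrac12f_zZ_3&=(2\kappa-u)Z_3-\tfrac12Z_2-\tfrac12(pZ_1-rZ_2),
\end{align*}
which is \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Move the terms $-zY_1/2$, $-zY_2/2$ and $-zY_3$ in the last three equations
of \eqref{lin} to the left, and divide by $z$. Iteration then determines
$Y_1,Y_2,Y_3$ uniquely and linearly from $Y_0$. By \eqref{asy}, they are
$O(z^{-m-2})$ whenever $Y_0=O(z^{-m})$. Since $\xi$ and $\eta$ are
$O(z^{-1})$, the first equation then determines the coefficients of $Y_0$
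successively from its constant term.

This argument works over $\QQ[N,s]$, and also over $\mathbb R[s]$ for each
fixed $N$. By Proposition \ref{spin}, $\tilde f=\frac12f+\log Y_0$ for every
positive even $N$. All coefficients are polynomials in $N$, so the identity
holds for indeterminate $N$.

The field $L_0(Y_1/Y_0,Y_2/Y_0,Y_3/Y_0)$ is stable under $\pa_z$, contains
$\tilde f_z$, and has transcendence degree at most seven over $\CC(x,y,t)$.
Hence $\tilde f,\delta\tilde f,\dots,\delta^8\tilde f$ are algebraically
dependent over $\CC(x,y,t)$. Choose a non-zero relation $\Pi$ of least
order, and of least degree in its highest derivative.

The rest is a classical argument of Hurwitz. By minimality, the
linearization of $\Pi$ at $\tilde f$ is a non-zero operator in
$\EE[\delta]$. It sends $z^{-m}$ to $\pi(m)z^{d-m}$ plus lower terms, where
$d$ is a fixed integer and $\pi$ is a non-zero polynomial. Suppose another
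solution in $\EE$ differs from $\tilde f$ by a series of degree exactly
$-m$. The non-linear terms in the difference are $O(z^{d'-2m})$ for a fixed
$d'$. So either $m\le d'-d$ or $\pi(m)=0$, and $m$ is bounded in both cases.
Thus $\Pi=0$ and finitely many coefficients of $\tilde f$ in $z^{-1}$
determine $\tilde f$. These coefficients involve only finitely many numbers
$\tilde C_{h,b,k}$.
\end{proof}

\begin{rem}
Solving \eqref{lin} gives
\[
\log Y_0=\frac{Ns}{2z^3}+\frac{(5N^2+4N)s}{2z^5}+\frac{2Ns^2}{z^6}+O(z^{-7}).
\]
For example, $5N^2+4N$ is the difference between the real and the Hermitian
fourth moments, $2N^3+5N^2+5N$ and $2N^3+N$.
\end{rem}

\section{Closing Remarks}

Theorems \ref{thm1} and \ref{thm2} answer the question of \cite{AAPZ} under
either reading of the word ``operator''. Non-linear operators exist and are
all known, and linear ones do not exist. The results concern the numbers
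summed over boundary spectra. To count diagrams with a prescribed spectrum,
one still uses the cut-and-join equations of \cite{AAPZ,AFPR}.

For $\tilde C$ we have proved less than for $C$. The proof of Theorem
\ref{thm2} uses the symmetry $x\mapsto-x$, which $\tilde C$ lacks. We have
not shown that the order eight in Theorem \ref{thm3} is minimal, nor that
$\tilde C$ satisfies no linear equation, although we expect both statements
to hold.

\end{document}
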